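\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=1.4in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainagain}{Theorem \ref{main}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Con}{\mathcal{C}}
\newcommand{\s}{\mathfrak{s}}
\DeclareMathOperator{\lk}{lk}

\title{Satellites of Infinite Rank via Correction Terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hedden and Pinz\'on-Caicedo used $SO(3)$ instantons to prove that a winding
number zero satellite operator has infinite rank in smooth concordance when a
certain linking number in a branched double cover is non-zero. We give a short
proof. A Kirby diagram shows that the correction term of the branched double
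cover is unbounded on the image of such an operator. A Gysin sequence in
equivariant Seiberg--Witten theory shows that it is bounded on every set of
knots of finite rank and bounded slice genus.
\end{abstract}

\maketitle

\section{Introduction}

Two oriented knots are smoothly \emph{concordant} when they are the ends of a
smooth annulus in $[0,1]\times S^3$. Connected sum makes the concordance classes
into an abelian group $\Con$. A knot $P\subset S^1\times D^2$, called a
\emph{pattern}, acts on this group: tying the solid torus into a knot $K$ with
zero framing turns $P$ into the \emph{satellite} $P(K)$, whose concordance class
depends only on that of $K$. The operator $P:\Con\to\Con$ has \emph{infinite
rank} if its image generates a subgroup of infinite rank.

Hedden and Pinz\'on-Caicedo \cite{HPC} conjectured that this is so whenever the
operator is not constant. They used signatures to settle the case in which the
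\emph{winding number} $[P]\in H_1(S^1\times D^2)$ is non-zero. For winding number
zero they found a general criterion, extending results on Whitehead doubles and
their relatives \cite{HK,Pinzon}. To state it, write $O$ for the unknot and
$\Sigma(K)$ for the double cover of $S^3$ branched over $K$. When $P$ has winding
number zero, the curve $\partial D^2$, framed by its disk, lifts to two framed
curves in the rational homology sphere $\Sigma(P(O))$. The covering involution
exchanges them. Let $l(P)\in\Q$ be the linking number of either lift with its
push-off.

\begin{theorem}[Hedden--Pinz\'on-Caicedo]\label{main}
If $P$ has winding number zero and $l(P)\neq0$, then there is an infinite
sequence of torus knots whose satellites with pattern $P$ are linearly
independent in $\Con$. In particular, $P$ has infinite rank.
\end{theorem}

The original proof builds definite cobordisms that split off Seifert fibered
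surgeries on torus knots. It then applies an instanton obstruction
\cite{Furuta,HK2}, choosing the knots recursively so that Chern--Simons
invariants force a moduli space to be compact. Stronger conclusions have since
been reached for special classes of patterns, using filtered instanton homology
\cite{NST,DISST,So} and involutive Heegaard Floer homology \cite{DHMS}. The last
of these, by Dai, Hedden, Mallick and Stoffregen, treats patterns of proper
rational unknotting number one and is the closest in spirit to this note. We know
of no earlier proof of the full theorem other than the original.

Our proof needs only one estimate on the satellites beyond their genus. Let
$d(K)$ be the correction term of the spin structure on $\Sigma(K)$. There are
two steps.
\begin{enumerate}
\item If $l(P)\neq0$, then $d$ is unbounded on the image of $P$
(Proposition~\ref{unbounded}).
\item A set of knots with bounded slice genus and unbounded $d$ generates a
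subgroup of infinite rank (Corollary~\ref{criterion}).
\end{enumerate}
Satellites with a fixed winding number zero pattern have bounded genus, so the
theorem follows. The first step is linear algebra with a rank one perturbation
of a diagonal matrix, and the second is a short argument with an exact sequence.
No Floer group, index or Chern--Simons invariant has to be computed. From Floer
theory we quote the inequality for definite cobordisms, the connected sum
formula, the identification of Seiberg--Witten and Heegaard Floer homology, and a
slice genus bound of Baraglia and Hekmati \cite{BH}. None of these concerns
satellites or linear independence.

Several ideas are borrowed. From \cite{HPC} we take the use of branched double
covers and torus knot companions, and the principle that the sign of $l(P)$
yields a definite cobordism. Handling one lift of the companion by crossing
changes follows \cite{CG,HK,HPC}. Linking numbers of lifts were used to control
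correction terms in \cite{LMP}, for a different purpose. The order of
$U$--torsion is a familiar way to detect infinite rank in involutive Floer theory
\cite{HHL,DHMS}. What we add is the cobordism of Proposition~\ref{unbounded} and
the inequality of Proposition~\ref{inequality}.

\medskip
\noindent\textbf{Outline:} Section~\ref{sec:topology} carries out the first step
and Section~\ref{sec:monopole} the second. Section~\ref{sec:proof} combines them,
and Section~\ref{sec:examples} illustrates the scope of the argument.

\section{Topological Preliminaries and the Key Cobordism}\label{sec:topology}

All Floer groups have coefficients in $\F=\Z/2$. Let $d(Y,\s)$ denote the
Ozsv\'ath--Szab\'o correction term of a spin$^c$ rational homology sphere. If $W$
is a negative definite cobordism from $Y_0$ to $Y_1$, both rational homology
spheres, and $b_1(W)=0$, then every spin$^c$ structure $\s$ on $W$ satisfies
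\begin{equation}\label{definite}
4d(Y_1,\s|_{Y_1})\ \geq\ 4d(Y_0,\s|_{Y_0})+c_1(\s)^2+b_2(W);
\end{equation}
see \cite[Section 4 and Theorem 9.6]{OS1}. The group $H^2(\Sigma(K);\Z)$ has odd
order, so the spin structure $\s_0$ is the only spin$^c$ structure on $\Sigma(K)$
with $c_1=0$. The number $d(K)=d(\Sigma(K),\s_0)$ defines a homomorphism
$\Con\to\Q$ \cite{MO}.

Fix a pattern $P$ of winding number zero in $V=S^1\times D^2$, and put $l=l(P)$.
Write $E_K$ for the exterior of $K$, with meridian $\mu$ and longitude $\lambda$.
Then $P(K)$ is the knot $P\subset V\cup E_K=S^3$, where $\partial D^2$ is glued
to $\mu$ and $S^1\times\{*\}$ to $\lambda$. Being null-homologous, $P$ has a
Seifert surface $F$ inside $V$. Hence the slice genus satisfies
\begin{equation}\label{genus}
g_4(P(K))\leq g(F)\qquad\text{for every }K.
\end{equation}
Building the branched cover by cutting along $F$ gives
\begin{equation}\label{cover}
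\Sigma(P(K))=\widetilde V\cup E_K^1\cup E_K^2,
\end{equation}
where the $E_K^i$ are copies of $E_K$. Neither $\widetilde V$ nor the curves on
its boundary that are glued to $\mu$ and $\lambda$ depend on $K$. We abbreviate
$\Sigma(P(O))$ to $\Sigma$.

Say that a framed link in $E_O\subset S^3$ \emph{describes} $K$ if surgery on it
turns $E_O$ into $E_K$, preserving the orientation and the curves $\mu$ and
$\lambda$. Framings are always measured in $S^3$. For $w\geq3$, let $T_w$ be the
negative torus knot $T_{w,-w-1}$.

\begin{lemma}\label{links}
The knot $T_w$ is described by links $L^1$ and $L^2$ of the following kinds, each
of which is an unlink in $S^3$.
\begin{enumerate}
\item[(a)] $L^1$ consists of a $(+1)$--framed curve having linking number $w$
with $O$, together with $w^2$ parallel $(-1)$--framed copies of $\mu$.
\item[(b)] Every component of $L^2$ has framing $-1$ and linking number zero
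with $O$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Draw $O$ as the closure of the braid $(\sigma_1\cdots\sigma_{w-1})^{-1}$, and
take the braid axis as the first curve. Blowing down the meridians raises the
framing of $O$ by $w^2$. Blowing down the axis then lowers it by $w^2$ and adds a
negative full twist, which produces $T_w$.

(b) The knot $T_w$ has a diagram with only negative crossings, so it arises from
a diagram of $O$ by changing some crossings from positive to negative. Each
change is effected by blowing down a $(-1)$--framed circle around the crossing
that has linking number zero with $O$. This leaves the framing of $O$ unchanged.
\end{proof}

We next compare curves in $E_O^i\subset\Sigma$ with the same curves in $S^3$.

\begin{lemma}\label{transplant}
Let $\alpha,\beta\subset E_O^i$ be disjoint oriented knots, homologous in $E_O^i$
to $a\mu$ and $b\mu$.
\begin{enumerate}
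\item[(a)] $\lk_\Sigma(\alpha,\beta)=\lk_{S^3}(\alpha,\beta)+ab\,l$.
\item[(b)] The spin structure of $\Sigma$ extends over an $n$--framed
$2$--handle along $\alpha$ exactly when $n+\epsilon a$ is even. Here
$\epsilon\in\{0,1\}$ is independent of $\alpha$ and $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Choose a $2$--chain $S$ in $E_O^i$ with boundary $\alpha-a\mu$. Let $\mu'$ be
a parallel copy of $\mu$ on $\partial E_O^i$, so that $\beta$ is homologous to
$b\mu'$ in $E_O^i\setminus\mu$. In either ambient manifold,
$\lk(\alpha,\beta)=S\cdot\beta+ab\lk(\mu,\mu')$. The number $\lk(\mu,\mu')$ is
$0$ in $S^3$ and $l$ in $\Sigma$.

(b) The spin structure of $S^3$ extends exactly when $n$ is even. On $E_O^i$ it
differs from that of $\Sigma$ by a class $\epsilon\in H^1(E_O^i;\Z/2)=\Z/2$, and
this class takes the value $\epsilon a$ on $\alpha$.
\end{proof}

Placing one of our two links in each lift of $E_O$ gives a cobordism with
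$b_2^+=1$. When $l>0$, the positive direction already appears after a fixed
number of handles, and the rest of the cobordism is definite.

\begin{prop}\label{unbounded}
If $l>0$, there is a constant $C$ such that $4d(P(T_w))\geq w^2-C$ for all
sufficiently large odd $w$.
\end{prop}

\begin{proof}
Fix an integer $p>1/l$, and let $w\geq3$ be odd with $w^2\geq p$. Attach
$2$--handles to $[0,1]\times\Sigma$ along $L^1\subset E_O^1$ and
$L^2\subset E_O^2$. By \eqref{cover}, the result is a cobordism $X$ from $\Sigma$
to $\Sigma(P(T_w))$. Let $r$ be the number of components of $L^2$.

\smallskip
\emph{The intersection form.} The handles give a basis of
$H_2(X,\Sigma;\Q)\cong H_2(X;\Q)$ in which the intersection form is the linking
matrix in $\Sigma$. The components of $L^2$ are null-homologous in $E_O^2$, so
they do not link $L^1$. By Lemma~\ref{transplant}(a), the matrix is
$A\oplus(-I_r)$, where $A$ has size $w^2+1$ and
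\[
A=D+l\,vv^T,\qquad D=\operatorname{diag}(1,-1,\dots,-1),\qquad
v=(w,1,\dots,1)^T.
\]
Since $D^2=I$ and $v^TDv=0$, we have
\[
(D+t\,vv^T)^{-1}=D-t\,Dvv^TD\qquad\text{for every real }t.
\]
Thus $A$ is joined to $D$ through invertible symmetric matrices, so $X$ has a
non-degenerate form with $b_2^+(X)=1$. The same formula gives $v^TA^{-1}v=0$.

\smallskip
\emph{The definite part.} Write $X=X_0\cup_YX_1$, where $X_0$ contains just $p$
of the handles attached along copies of $\mu$, and $Y$ is its outgoing boundary.
Neither $X_0$ nor $Y$ depends on $w$. With $\mathbf 1=(1,\dots,1)^T$, the form of
$X_0$ is $-I_p+l\,\mathbf 1\mathbf 1^T$. It has eigenvalue $pl-1>0$ on
$\mathbf 1$, and its other eigenvalues are $-1$. Hence $Y$ is a rational homology
sphere and $b_2^+(X_0)=1$. The rational form of $X$ is then the orthogonal sum of
those of $X_0$ and $X_1$. So $X_1$ is negative definite, with $b_1(X_1)=0$ and
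$b_2(X_1)=w^2+1+r-p$.

\smallskip
\emph{The spin$^c$ structure.} Consider the obstruction in $H^2(X,\Sigma;\Z/2)$
to extending the spin structure of $\Sigma$. By Lemma~\ref{transplant}(b), it is
$1$ on each handle of $L^2$. It takes a common value $e\in\{0,1\}$ on the handles
of $L^1$, because their framings and the entries of $v$ are all odd. Therefore
\[
\kappa=(ev,1,\dots,1)\in\Z^{w^2+1}\oplus\Z^r=H^2(X,\Sigma;\Z)
\]
is an integral lift of the obstruction, and its image in $H^2(X;\Z)$ is
$c_1(\s)$ for some spin$^c$ structure $\s$. We have
\[
c_1(\s)^2=e\,v^TA^{-1}v-r=-r,\qquad c_1(\s|_{X_0})^2=\frac{ep}{pl-1},
\]
and $c_1(\s|_{X_1})^2$ is the difference of these numbers.

On $\Sigma(P(T_w))$, the class $c_1(\s)$ is Poincar\'e dual to
$\pm\sum\kappa_jm_j$, where the $m_j$ are the meridians of the attaching circles.
This sum vanishes in homology. For $L^1$, the cycle $\sum v_jm_j$ is homologous
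in $E_O^1\setminus L^1$ to $\lambda$, which bounds a Seifert surface in
$E_{T_w}^1$ after the surgery. For $L^2$, the surgery makes each meridian
homologous to the zero-framed push-off of its component. That push-off links no
component of $O\cup L^2$, so it bounds in $E_O^2\setminus L^2$. Thus $\s$
restricts to $\s_0$ on $\Sigma(P(T_w))$.

\smallskip
Now apply \eqref{definite} to $X_1$. The two occurrences of $r$ cancel, leaving
\[
4d(P(T_w))\ \geq\ 4d(Y,\s|_Y)+w^2+1-p-\frac{p}{pl-1}.
\]
The fixed manifold $Y$ has finitely many spin$^c$ structures, so the proposition
follows.
\end{proof}

\section{Monopole Obstruction to Finite Rank}\label{sec:monopole}

Let $k(K)$ be the least integer $k\geq0$ for which $U^k$ annihilates
$HF_{\mathrm{red}}(\Sigma(K),\s_0)$, the torsion submodule of the finitely
generated $\F[U]$--module $HF^-(\Sigma(K),\s_0)$. This number does not grow under
connected sums.

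\begin{lemma}\label{sum}
$k(K_1\#K_2)\leq\max\{k(K_1),k(K_2)\}$.
\end{lemma}

\begin{proof}
Call the maximum $k$. We have $\Sigma(K_1\#K_2)=\Sigma(K_1)\#\Sigma(K_2)$, and
$HF^-$ of a connected sum is the homology of the tensor product over $\F[U]$ of
the complexes $CF^-$ \cite[Section 6]{OS2}. Each factor is free, finitely
generated and graded. It therefore splits into copies of $\F[U]$ and two-term
complexes $\F[U]\xrightarrow{U^n}\F[U]$ with $n\leq k$. Multiplication by $U^k$
is null-homotopic on such a two-term complex, and hence on its tensor product
with any complex. The remaining summands of the tensor product contribute no
torsion.
\end{proof}

We now recall what we need from Baraglia and Hekmati \cite[Section 3]{BH}; see
also the summary in \cite[Section 3]{Baraglia}. Manolescu's construction
\cite{Manolescu} assigns to $(\Sigma(K),\s_0)$ a pointed $S^1$--space $Z$, a
Conley index. With the covering involution, $Z$ becomes an
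$(S^1\times\Z/2)$--space whose $S^1$--fixed set is a representation sphere, up to
equivariant homotopy. Consider the Borel cohomology groups
\[
M=\widetilde H^*_{S^1\times\Z/2}(Z;\F),\qquad N=\widetilde H^*_{S^1}(Z;\F),
\]
both with the usual rational shift in grading. They are modules over $\F[U,Q]$
and $\F[U]$ respectively, where $\deg U=2$ and $\deg Q=1$.

The module $N$ is the graded dual of $HF^+(\Sigma(K),\s_0)$, by the equivalence
of the Floer theories \cite{LM,KLT,CGH,Taubes}; see \cite{Gardiner,HR,Ramos} for
the gradings. So $U^{k(K)}$ annihilates the torsion of $N$, and $d(K)$ is the
least degree of a homogeneous non-torsion element of $N$.

Restricting to the $S^1$--fixed sphere and applying the Thom isomorphism gives
module maps $\iota:M\to\F[U,Q]$ and $\iota_0:N\to\F[U]$. Let $\rho:M\to N$ be the
degree-preserving, $U$--linear map that forgets the involution. Then
\begin{equation}\label{borel}
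\iota_0(\rho x)=\iota(x)|_{Q=0},\qquad
\ker\iota_0=\operatorname{Tors}N,\qquad
\ker\rho=QM.
\end{equation}
The first identity is naturality, and the second is the localization theorem for
$S^1$. The third is exactness of the Gysin sequence for the double cover relating
the two Borel constructions.

Say that a homogeneous class $x\in M$ has \emph{level} $j$ if
$\iota(x)\equiv Q^jU^a \pmod{Q^{j+1}}$ for some $a\geq0$. Write $\sigma(K)$ for
the signature of $K$.

\begin{theorem}[{Baraglia--Hekmati \cite[Theorem 1.6(4)]{BH}}]\label{BHthm}
If $j\geq g_4(K)-\sigma(K)/2$, then the least degree of a class of level $j$ is
$j-\sigma(K)/4$.
\end{theorem}

In their notation this least degree is $j+\delta_j(K)/2$, and the statement reads
$\delta_j(K)=-\sigma(K)/2$. It comes from the equivariant version of
\eqref{definite}, applied to the double cover of $B^4$ branched over a surface
bounded by $K$. We turn it into a bound on $d$ by lowering the level one step at
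a time.

\begin{prop}\label{inequality}
Every knot satisfies $d(K)\leq(4k(K)+1)\,g_4(K)$.
\end{prop}

\begin{proof}
Put $k=k(K)$ and $g=g_4(K)$. Suppose $x\in M$ has level $j>0$. By \eqref{borel},
$\rho x$ is torsion. Hence $\rho(U^kx)=0$, and so $U^kx=Qy$ for some homogeneous
$y\in M$. Since $Q\,\iota(y)=U^k\iota(x)$, the class $y$ has level $j-1$. Its
degree is $\deg x+2k-1$.

Murasugi's inequality $|\sigma(K)|\leq2g$ lets us apply Theorem~\ref{BHthm} with
$j=2g$. This provides a class of level $2g$ and degree $2g-\sigma(K)/4$. After
$2g$ steps we reach a class $z$ of level $0$ and degree $4kg-\sigma(K)/4$. By
\eqref{borel}, $\rho z$ is not torsion. Thus
$d(K)\leq4kg-\sigma(K)/4\leq(4k+1)g$.
\end{proof}

\begin{cor}\label{criterion}
Let $\mathcal K$ be a set of knots on which $g_4$ is bounded and $|d|$ is
unbounded. Then $\mathcal K$ contains an infinite subset that is linearly
independent in $\Con$.
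\end{cor}

\begin{proof}
Suppose not. Then finitely many knots $J_1,\dots,J_m$ span the same subspace of
$\Con\otimes\Q$ as $\mathcal K$. Let $g$ bound $g_4$ on $\mathcal K$, and let
$k\geq0$ bound the numbers $k(\pm J_i)$, where $-J$ is the reversed mirror image
of $J$.

Given $K\in\mathcal K$, there is an integer $c\geq1$ such that $cK$ is concordant
to a connected sum $J$ of copies of the knots $\pm J_i$. Then $g_4(\pm J)\leq cg$,
and $k(\pm J)\leq k$ by Lemma~\ref{sum}. Applying Proposition~\ref{inequality} to
$J$ and $-J$ gives
\[
c\,|d(K)|=|d(J)|\leq(4k+1)\,cg.
\]
So $|d|\leq(4k+1)g$ on $\mathcal K$, a contradiction.
\end{proof}

\section{Proof of the Main Result}\label{sec:proof}

It remains to put the two steps together.

\begin{mainagain}
If $P$ has winding number zero and $l(P)\neq0$, then there is an infinite
sequence of torus knots whose satellites with pattern $P$ are linearly
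independent in $\Con$. In particular, $P$ has infinite rank.
\end{mainagain}

\begin{proof}
Suppose $l(P)>0$. On the knots $P(T_w)$, the slice genus is bounded by
\eqref{genus}, while $d$ is unbounded by Proposition~\ref{unbounded}. By
Corollary~\ref{criterion}, infinitely many of them are linearly independent.

If $l(P)<0$, let $\overline P$ be the mirror image of $P$. Mirroring reverses the
orientation of the branched cover, so $l(\overline P)=-l(P)>0$. Hence infinitely
many of the knots $\overline P(T_w)$ are independent. Their mirror images are the
knots $P(T_{w,w+1})$, and mirroring is an automorphism of $\Con$.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Whitehead doubles}
Corollary~\ref{criterion} places no restriction on the companions. For the
positive untwisted Whitehead double, $\Sigma(\mathrm{Wh}(K))$ is
$\frac12$--surgery on the sum $K\#K^r$ of $K$ and its reverse; see \cite{MO}. The
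surgery formula of \cite{NW} then gives $d(\mathrm{Wh}(K))=-2V_0(K\#K^r)$. When
$K$ is the sum of $n$ right-handed trefoils, this equals $-2n$. So the genus one
knots $\mathrm{Wh}(nT_{2,3})$ generate a subgroup of infinite rank, as was first
shown in \cite{DHMS}. These knots also show that the factor $4k(K)+1$ in
Proposition~\ref{inequality} cannot be replaced by a constant.

\subsection{Limits of the method}
The hypothesis on $l(P)$ enters only through the inequality $pl-1>0$. When $l=0$,
the piece $X_0$ is negative definite for every $p$, so $b_2^+(X_1)=1$ and
\eqref{definite} does not apply. Note also that Section~\ref{sec:monopole} uses
the covering involution. We therefore obtain independence of the knots, as
Theorem~\ref{main} asserts, but not the further fact, which comes out of the
proof in \cite{HPC}, that their branched covers are independent in the
$\Z/2$--homology cobordism group.

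\begin{thebibliography}{99}

\bibitem{Baraglia} D. Baraglia, \emph{Knot concordance invariants from
Seiberg--Witten theory and slice genus bounds in $4$-manifolds},
arXiv:2205.11670.

\bibitem{BH} D. Baraglia and P. Hekmati, \emph{Equivariant Seiberg--Witten--Floer
cohomology}, Algebr. Geom. Topol. \textbf{24} (2024), 493--554. Numbering as in
arXiv:2108.06855.

\bibitem{CG} T. Cochran and R. Gompf, \emph{Applications of Donaldson's theorems
to classical knot concordance, homology $3$-spheres and property P}, Topology
\textbf{27} (1988), 495--512.

\bibitem{CGH} V. Colin, P. Ghiggini and K. Honda, \emph{The equivalence of
Heegaard Floer homology and embedded contact homology}, parts I--III, Publ. Math.
IH\'ES \textbf{139} (2024).

\bibitem{Gardiner} D. Cristofaro-Gardiner, \emph{The absolute gradings on
embedded contact homology and Seiberg--Witten Floer cohomology}, Algebr. Geom.
Topol. \textbf{13} (2013), 2239--2260.

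\bibitem{DISST} A. Daemi, H. Imori, K. Sato, C. Scaduto and M. Taniguchi,
\emph{Instantons, special cycles, and knot concordance}, arXiv:2209.05400.

\bibitem{DHMS} I. Dai, M. Hedden, A. Mallick and M. Stoffregen,
\emph{Rank-expanding satellites, Whitehead doubles, and Heegaard Floer homology},
J. Topol. \textbf{17} (2024), e70008.

\bibitem{Furuta} M. Furuta, \emph{Homology cobordism group of homology
$3$-spheres}, Invent. Math. \textbf{100} (1990), 339--355.

\bibitem{HK2} M. Hedden and P. Kirk, \emph{Chern--Simons invariants, $SO(3)$
instantons, and $\Z/2$-homology cobordism}, arXiv:1009.5365.

\bibitem{HK} M. Hedden and P. Kirk, \emph{Instantons, concordance, and Whitehead
doubling}, J. Differential Geom. \textbf{91} (2012), 281--319.

\bibitem{HPC} M. Hedden and J. Pinz\'on-Caicedo, \emph{Satellites of infinite
rank in the smooth concordance group}, Invent. Math. \textbf{225} (2021),
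131--157.

\bibitem{HHL} K. Hendricks, J. Hom and T. Lidman, \emph{Applications of
involutive Heegaard Floer homology}, J. Inst. Math. Jussieu \textbf{20} (2021),
187--224.

\bibitem{HR} Y. Huang and V. G. B. Ramos, \emph{An absolute grading on Heegaard
Floer homology by homotopy classes of oriented $2$-plane fields}, J. Symplectic
Geom. \textbf{15} (2017), 51--90.

\bibitem{KLT} \c{C}. Kutluhan, Y.-J. Lee and C. H. Taubes,
\emph{$\mathrm{HF}=\mathrm{HM}$}, parts I--V, Geom. Topol. \textbf{24} (2020).

\bibitem{LM} T. Lidman and C. Manolescu, \emph{The equivalence of two
Seiberg--Witten Floer homologies}, Ast\'erisque \textbf{399} (2018).

\bibitem{LMP} T. Lidman, A. N. Miller and J. Pinz\'on-Caicedo, \emph{Linking
number obstructions to satellite homomorphisms}, arXiv:2207.14198.

\bibitem{Manolescu} C. Manolescu, \emph{Seiberg--Witten--Floer stable homotopy
type of three-manifolds with $b_1=0$}, Geom. Topol. \textbf{7} (2003), 889--932.

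\bibitem{MO} C. Manolescu and B. Owens, \emph{A concordance invariant from the
Floer homology of double branched covers}, Int. Math. Res. Not. (2007), rnm077.

\bibitem{NW} Y. Ni and Z. Wu, \emph{Cosmetic surgeries on knots in $S^3$},
J. Reine Angew. Math. \textbf{706} (2015), 1--17.

\bibitem{NST} Y. Nozaki, K. Sato and M. Taniguchi, \emph{Filtered instanton Floer
homology and the homology cobordism group}, arXiv:1905.04001.

\bibitem{OS1} P. Ozsv\'ath and Z. Szab\'o, \emph{Absolutely graded Floer
homologies and intersection forms for four-manifolds with boundary}, Adv. Math.
\textbf{173} (2003), 179--261.

\bibitem{OS2} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic disks and
three-manifold invariants: properties and applications}, Ann. of Math.
\textbf{159} (2004), 1159--1245.

\bibitem{Pinzon} J. Pinz\'on-Caicedo, \emph{Independence of satellites of torus
knots in the smooth concordance group}, Geom. Topol. \textbf{21} (2017),
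3191--3211.

\bibitem{Ramos} V. G. B. Ramos, \emph{Absolute gradings on ECH and Heegaard Floer
homology}, Quantum Topol. \textbf{9} (2018), 207--228.

\bibitem{So} I. So, \emph{Filtered instantons and the concordance of satellites},
arXiv:2507.14350.

\bibitem{Taubes} C. H. Taubes, \emph{Embedded contact homology and
Seiberg--Witten Floer cohomology}, parts I--V, Geom. Topol. \textbf{14} (2010).

\end{thebibliography}
\end{document}
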